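\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\fL}{\mathfrak L}
\newcommand{\sym}{{\rm sym}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the exceptional zeros of higher symmetric power $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{\bf Introduction}

\bigskip

The object of this paper is to rule out zeros near $s=1$ for some $L$-functions built from the fifth and sixth symmetric powers of a cusp form $\pi$ on GL$(2)$ over a number field $F$. They include all the character twists of $L(s,\pi;\sym^6)$, and $L(s,\sym^5(\pi)\times\pi')$ for every cusp form $\pi'$ on GL$(2)$. The form $\pi$ may be a Maass form. We assume neither the Ramanujan conjecture nor the automorphy of $\sym^5(\pi)$ or $\sym^6(\pi)$. A consequence is the analogue, for the symmetric cube on GL$(4)$, of the Hoffstein--Lockhart lower bound.

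\medskip

Let $L(s)$ be an $L$-function attached to some cusp forms and idele class characters of $F$, all unitary, and let $Q$ be the product of their analytic conductors. We will say that $L(s)$ has the {\it full standard zero-free region} if it has no zero in
$$
\Re(s)\ \geq\ 1-\frac{c}{\log\big(Q(|\Im(s)|+3)\big)},
$$
where $c>0$ is effective and depends only on $F$. No exception is allowed, so that in particular there is no {\it Landau--Siegel zero}.

Goldfeld, Hoffstein and Lieman ([GHL94]) excluded such a zero for the symmetric square. Hoffstein and Ramakrishnan ([HRa95]) and Banks ([Ba97]) did so for all cusp forms on GL$(2)$ and GL$(3)$. Ramakrishnan and Wang ([RaW2003]) treated GL$(2)\times$GL$(2)$ and the symmetric fourth power of a self-dual form. They also proved that the symmetric sixth power has no real {\it pole} close to $1$. Luo ([Lu2023]) treated the cuspidal products on GL$(2)\times$GL$(3)$. The closest earlier work is that of Thorner and Zhao ([ThZ2026]). Together with the papers above it covers, for pairs in general position, $L(s,\sym^m(\pi)\times\sym^n(\pi')\otimes\chi)$ with $1\le m\le 4$ and $1\le n\le 2$, as well as all the twists of $\sym^4(\pi)$.

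To our knowledge, Landau--Siegel zeros have been excluded past the fourth power only where the higher symmetric powers are known to be automorphic. This is so for holomorphic forms by the work of Newton and Thorne; see [Th2024]. For the much narrower regions of Siegel type, see [HaT2025] and [Th2026]. We make no use of the recent advances in degree one, such as [Op2026].

\medskip

Call $\pi$ {\it non-polyhedral} if it is not dihedral, tetrahedral or octahedral, that is, if $\sym^4(\pi)$ is cuspidal. (Icosahedral forms are thus allowed.) If $\omega$ is the central character of $\pi$, put
$$
A^2(\pi)=\sym^2(\pi)\otimes\omega^{-1},\qquad A^4(\pi)=\sym^4(\pi)\otimes\omega^{-2}.
$$
Here is the first result.

\medskip

\noindent{\bf Theorem A} \, {\it Let $\pi$ be a non-polyhedral cuspidal automorphic representation of {\rm GL}$(2,\A_F)$, and let $\chi$ be an idele class character. Then
$$
L(s,\pi;\sym^6\otimes\chi)\qquad\text{and}\qquad L(s,A^2(\pi)\times A^4(\pi)\otimes\chi)
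$$
have the full standard zero-free region, and they are holomorphic there.}

\medskip

The theorem of [ThZ2026] on $L(s,\sym^4(\pi)\times\sym^2(\pi')\otimes\chi)$ leaves out the self-dual twists when $A^4(\pi)\simeq A^4(\pi')$. For non-polyhedral forms, Theorem A supplies these cases.

\medskip

The second result concerns Euler products of degrees $12$ and $18$.

\medskip

\noindent{\bf Theorem B} \, {\it Let $\pi,\pi'$ be cuspidal automorphic representations of {\rm GL}$(2,\A_F)$, with $\pi$ non-polyhedral.
\begin{enumerate}
\item[(i)] $L(s,\sym^5(\pi)\times\pi')$ has the full standard zero-free region.
\item[(ii)] If $\pi'$ is non-polyhedral and $A^4(\pi')\not\simeq A^4(\pi)$, then so does $L(s,\sym^5(\pi)\times\sym^2(\pi')\otimes\chi)$, for every idele class character $\chi$.
\end{enumerate}}

\medskip

Note that there is no condition on $\pi'$ in (i).

The adjoint $L$-function of $\sym^3(\pi)$ is $L(s,A^2(\pi)\times A^4(\pi))$, and so Theorem A leads to the following.

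\medskip

\noindent{\bf Corollary C} \, {\it For $\pi$ non-polyhedral, of analytic conductor $C(\pi)$, one has the effective bound
$$
\mathop{\rm Res}_{s=1}L(s,\sym^3(\pi)\times\sym^3(\pi)^\vee)\ \gg_F\ \frac1{\log C(\pi)}.
$$
If $\pi$ is generated by a Hecke--Maass cusp form for {\rm SL}$(2,\Z)$ of eigenvalue $\lambda$, this residue is $\gg 1/\log(\lambda+3)$.}

\medskip

We can also twist the sixth power by a form on GL$(2)$, provided the twisting form is holomorphic.

\medskip

\noindent{\bf Theorem D} \, {\it Let $F$ be totally real, and let $\pi'$ be attached to a non-dihedral, regular algebraic Hilbert newform. Let $\pi$ be any non-polyhedral cusp form on {\rm GL}$(2)/F$ which is not a twist of $\pi'$. Then $L(s,\sym^6(\pi)\times\pi'\otimes\chi)$ has the full standard zero-free region, for every idele class character $\chi$.}

\medskip

Our arguments do not exclude a Landau--Siegel zero of $L(s,\pi;\sym^m)$ itself for $m=3,5,7,8$. Remark 5.7 shows where they stop when $m=5$.

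\medskip

Let us indicate how the proofs go. The method of [GHL94], [HRa95] and [RaW2003] is to find a positive Dirichlet series in which the supposed zero has multiplicity larger than the order of the pole. For Theorems B and D we use instead series in which the multiplicity is only {\it equal} to the order of the pole. This is not yet a contradiction. It says that a certain polynomial in the Hecke eigenvalues is nearly zero in mean square, over a long range of primes. The remaining work is algebra with such relations. They may be multiplied by any polynomial of bounded mean square, and nothing has to be known about the $L$-function of the product.

For example, take trivial central characters in Theorem B (i). Let $x,y$ be the Hecke eigenvalues of $\pi,\pi'$, and let $U_j$ be that of $\sym^j(\pi)$. An exceptional zero forces both $U_4+xy$ and $U_3+yU_2$ to be nearly zero. But
$$
1-y^2=(U_3+y)(U_3+yU_2)-(U_2+xy)(U_4+xy).
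$$
So $y^2$ is nearly $1$ at most primes in the range, which the fourth moment of $y$ does not permit. Part (ii) needs a sixth moment at this point, and that is provided by Theorem A. For Theorem A we use in addition, as in section 7 of [RaW2003], the holomorphy of the symmetric square $L$-function of $\sym^4(\pi)$.

That an exceptional zero pins down the coefficients at primes is classical for Dirichlet characters (see [HB83]). Mean square distances between coefficients belong to the approach of Granville and Soundararajan ([GS2007]), and they were applied to zero-free regions of Rankin--Selberg $L$-functions by Wattanawanichkul ([Wa2025]).

\vskip 0.2in

\section{\bf Preliminaries on automorphic $L$-functions}

\bigskip

All implied constants are effective and depend at most on $F$. All cusp forms and characters are unitary, and $L$-functions are taken without their archimedean factors. Let $q_v$ be the norm of a finite place $v$. When $\Pi_v$ is unramified, let $A_v(\Pi)$ be its Satake class.

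Let $\Pi,\Pi'$ be cuspidal automorphic representations of GL$(n,\A_F)$, GL$(n',\A_F)$, with $n,n'\le 6$. We use the following standard facts ([JS81], [JPSS83], [Sh81], [MW89], [LRS99], [MS2004]; see section 2 of [ThZ2026] for a summary).

\medskip

\noindent$(1.1)$
\begin{itemize}
\item[(a)] $L(s,\Pi\times\Pi')$ converges absolutely in $\Re(s)>1$ and has no zero in $\Re(s)\ge1$. Its completion has order one and satisfies the usual functional equation. Its analytic conductor is at most $(C(\Pi)C(\Pi'))^{O(1)}$.
\item[(b)] It is entire unless $\Pi'\simeq\Pi^\vee\otimes|\cdot|^{i\tau}$ with $\tau$ real. In that case its only pole is a simple one at $1-i\tau$.
\item[(c)] Its local factors, at all places, are holomorphic and non-zero in $\Re(s)>35/37$.
\end{itemize}

\medskip

By (c), removing finitely many Euler factors has no effect on the zeros and poles which concern us. Accordingly, $L$-functions involving $\sym^5$ or $\sym^6$ will be defined by their Euler products over the unramified places, and identities between $L$-functions will be understood up to finitely many factors.

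Each of the families in Theorems A, B and D is stable under twisting by $|\cdot|^{it}$. This multiplies $Q$ by at most $(|t|+3)^{O(1)}$. {\it It is therefore enough to exclude real zeros in $(1-c/\log Q,1)$.}

\vskip 0.2in

\section{\bf Instances of functoriality and known zero-free regions}

\bigskip

Let $\pi,\pi'$ be cuspidal automorphic representations of GL$(2,\A_F)$.

\medskip

\noindent{\bf Theorem 2.1} ([GJ78], [KSh2002a], [K2003], [KSh2002b]) \, {\it For $j\le4$, $\sym^j(\pi)$ is automorphic, and it is an isobaric sum of unitary cusp forms. The function $L(s,A^2(\pi))$ is entire, and $A^2(\pi)$ is cuspidal iff $\pi$ is not dihedral. If $\pi$ is non-polyhedral, then $\sym^j(\pi)$ is cuspidal for $j\le 4$. If $\pi$ is tetrahedral, $A^4(\pi)$ is the sum of $A^2(\pi)$ and two cubic characters. If $\pi$ is octahedral, it is the sum of cusp forms on {\rm GL}$(2)$ and {\rm GL}$(3)$.}

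\medskip

\noindent{\bf Theorem 2.2} ([Ra2000], [KSh2002a], [RaW2004]) \, {\it Suppose that $\pi$ is not dihedral and that $\pi'$ is not a twist of $\pi$. Then $A^2(\pi)\not\simeq A^2(\pi')$, and the product $\pi\boxtimes\pi'$ is a cusp form on {\rm GL}$(4)$. If $\pi'$ is not dihedral either, then $\pi\boxtimes A^2(\pi')$ is a cusp form on {\rm GL}$(6)$.}

\medskip

These lifts are unramified, with the expected Satake classes, wherever $\pi$ and $\pi'$ are. Their analytic conductors are at most $(C(\pi)C(\pi'))^{O(1)}$. The representations $A^2(\pi)$ and $A^4(\pi)$ are self-dual, with trivial central character.

\medskip

\noindent{\bf Theorem 2.3} ([BuG92]; [Ta2015], Theorem 7.1) \, {\it Let $\Pi$ be cuspidal on {\rm GL}$(n)/F$ with trivial central character, and let $\chi^2=1$. For a sufficiently large finite set $T$ of places, $L^T(s,\Pi;\sym^2\otimes\chi)$ is holomorphic outside $s=0,1$.}

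\medskip

\noindent{\bf Theorem 2.4} \, {\it The following have no zero in $[1-c/\log Q,1]$, where $c>0$ is effective and $Q$ is the product of the conductors of the data:
\begin{enumerate}
\item[(a)] $L(s,\Pi)$, for $\Pi$ cuspidal on {\rm GL}$(2)$ or {\rm GL}$(3)$, or cuspidal of rank at most $6$ and not self-dual {\rm ([HRa95], [Ba97])};
\item[(b)] $L(s,A^4(\pi)\otimes\chi)$, for $\pi$ non-polyhedral and any $\chi$ {\rm ([RaW2003], [ThZ2026])};
\item[(c)] $L(s,\sym^3(\pi')\otimes\chi)$, for $F$ and $\pi'$ as in Theorem D and $\chi$ of finite order {\rm ([Th2024], Theorem 1.1)}.
\end{enumerate}}

\medskip

All three statements are recorded in section 1 of [ThZ2026]. In (c), and in Theorem D, $\pi'$ is normalized to have central character of finite order. Such a $\pi'$ is non-polyhedral.

Twisting by $|\cdot|^{it}$, we see that each of these functions is zero-free in a disc $|s-1|\le c/\log Q$, except possibly for those $\Pi$ in (a) which have rank other than $2,3$ and have a self-dual twist by $|\cdot|^{it}$. (For (c) one uses (a) when $t\neq0$.) By Theorem 2.1, $L(s,A^4(\pi))$ is then zero-free in such a disc for {\it every} non-dihedral $\pi$. So is $\zeta_F(s)$, because $c$ may depend on $F$.

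\medskip

\noindent{\bf Lemma 2.5} \, {\it If $\pi$ is non-polyhedral and $A^4(\pi)\otimes\mu\simeq A^4(\pi)$, then $\mu=1$.}

\medskip

{\it Proof}. \, Comparing central characters gives $\mu^5=1$. Suppose $\mu\ne1$, and let $K/F$ be the cyclic quintic extension it defines. By [AC89], the base change of $A^4(\pi)$ to $K$ is a sum of five characters, while $\pi$ and $A^2(\pi)$ remain cuspidal. So $\pi_K$ is not dihedral, and by Theorem 2.1, $A^4(\pi_K)$ has a cuspidal summand of rank $3$ or $5$. This contradicts the uniqueness of isobaric decompositions ([JS81]). \qed

\vskip 0.2in

\section{\bf Exceptional zeros and mean values}

\bigskip

Fix $\pi,\pi',\chi$. Let $Q\geq 3$ be the product of their analytic conductors, and let $S$ be the set of finite places where one of them ramifies. Put
$$
\fL=\log Q,\qquad \delta=\eps/\fL,
$$
where $\eps\in(0,1]$ will be taken small in terms of $F$. Implied constants never depend on $\eps$. Call an isobaric sum of unitary cusp forms {\it admissible} if it has rank at most $6$, is unramified at the finite places outside $S$, and has conductor $Q^{O(1)}$. Every automorphic representation used below is admissible.

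Let $\nu$ run over the pairs $(v,k)$ with $v\notin S$ finite and $k\ge1$. Put $a_\Pi(\nu)={\rm tr}\,A_v(\Pi)^k$. For a character $\mu$ we write $\mu$ in place of $a_\mu$. For a function $h$ of $\nu$, define
$$
\E[h]\ =\ \delta\sum_{\nu=(v,k)}h(\nu)\,\frac{\log q_v}{q_v^{k(1+\delta)}}.
$$
This is an integral against a positive measure. For $\Re(s)\le1$ put
$$
w(s)=\Re\,\frac{\delta}{1+\delta-s},\qquad\text{so that}\quad 0<w(s)\le 1 .
$$

\medskip

\noindent{\bf Lemma 3.1} \, {\it Let $\Pi,\Pi'$ be admissible. Let $s_0$ run over the poles, and $\rho$ over the non-trivial zeros, of $L(s,\Pi\times\Pi')$, with multiplicity. Then
$$
\Re\,\E[a_\Pi a_{\Pi'}]\ =\ \sum_{s_0}w(s_0)-\sum_\rho w(\rho)+O(\eps).
\leqno(3.2)
$$
If there is no zero in $|s-1|\le c_0/\fL$, then $\sum_\rho w(\rho)\ll_{c_0}\eps$.}

\medskip

{\it Proof}. \, The Hadamard factorization and the functional equation give (cf. [IwK2004], Theorem 5.6)
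$$
-\Re\frac{L'}{L}(1+\delta,\Pi\times\Pi')=\sum_{s_0}\Re\frac1{1+\delta-s_0}-\sum_\rho\Re\frac1{1+\delta-\rho}+O(\fL).
$$
Here the gamma factors have been estimated using (1.1)(c). By the same fact, the places in $S$ contribute $O(\sum_{v\in S}\log q_v)=O(\fL)$ to the left side. Multiplying by $\delta$ gives (3.2).

In particular $\E[|a_\Pi|^2]\ll1$, and so $\E[|a_\Pi a_{\Pi'}|]\ll1$. Taking $\eps=1$ in (3.2), we find with $\delta_1=1/\fL$ that
$$
\sum_\rho\frac{1+\delta_1-\Re(\rho)}{|1+\delta_1-\rho|^2}\ \ll\ \fL .
$$
If every $\rho$ satisfies $|1-\rho|>c_0/\fL$, then $|1+\delta-\rho|\ge|1-\rho|\gg_{c_0}|1+\delta_1-\rho|$. Since $\delta\le\delta_1$, a termwise comparison gives $\sum_\rho w(\rho)\ll_{c_0}\delta\fL=\eps$. \qed

\medskip

Dropping the zeros in (3.2), we obtain two inequalities which will be used throughout:
$$
\begin{aligned}
\E[|a_\Pi|^2]&\le 1+O(\eps)&&\text{if $\Pi$ is cuspidal,}\\
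\Re\,\E[a_\Pi a_{\Pi'}]&\le O(\eps)&&\text{if $L(s,\Pi\times\Pi')$ is entire.}
\end{aligned}
\leqno(3.3)
$$
We also have $\E[1]=1+O(\eps)$.

\medskip

For each $\nu$ choose a square root $u$ of $\omega(\nu)$, and write $a_\pi=ux$. Since $\pi$ is unitary, $\overline{a_\pi}=a_\pi/\omega$, so that {\it $x$ is real}. It need not lie in $[-2,2]$. We are free to change the signs of $u$ and $x$ together, at any $\nu$. In the same way write $a_{\pi'}=u'y$. Define $U_j=U_j(x)$ by
$$
U_0=1,\qquad U_1=x,\qquad xU_j=U_{j+1}+U_{j-1},
$$
and put $V_j=U_j(y)$. Then $\sym^j(\pi)$ has coefficients $u^jU_j$, while $A^2(\pi)$ and $A^4(\pi)$ have coefficients $U_2=x^2-1$ and $U_4=x^4-3x^2+1$.

A fixed polynomial $P(x,y)$ of total degree at most $8$ is $O(1+U_4^2+V_4^2)$ on the real plane. Hence
$$
\E[|P(x,y)|]\ \ll_P\ 1\qquad(\deg P\le 8).
\leqno(3.4)
$$
This shows that all the sums below converge absolutely. It is also our substitute for the Ramanujan conjecture.

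\medskip

\noindent{\bf Proposition 3.5} \, {\it Let $\pi$ be non-polyhedral, and let $\Sigma$ be an admissible cusp form of rank different from $5$. Assume that $a_\Sigma=\xi Z$, where $Z$ is real valued and $\xi^2$ is an admissible character $\kappa$. Suppose that $L(s,A^4(\pi)\times\Sigma)$ has a real zero $\beta>1-\eps^2/\fL$, with $\eps$ sufficiently small. Then $\kappa=|\cdot|^{i\tau}$ with $|\tau|\le\delta$.

After replacing $\Sigma$ by $\Sigma\otimes|\cdot|^{-i\tau/2}$, we have $\kappa=1$ and $\xi=\pm1$, and the following hold:
\begin{enumerate}
\item[(a)] $L(s,A^4(\pi)\times\Sigma)$ has a zero $\rho$ with $|1-\rho|\le\delta$ and $w(\rho)=1+O(\eps)$;
\item[(b)] $\E[U_4^2]=1+O(\eps)$ and $\E[\xi ZU_4]\le-1+O(\eps)$;
\item[(c)] $\E[(U_4+\xi Z)^2]\ll\eps$.
\end{enumerate}}

\medskip

{\it Proof}. \, The $L$-function is entire, and $w(\beta)\ge1-\eps$. So (3.2) gives $\Re\,\E[\xi ZU_4]\le-1+O(\eps)$. By (3.3), $\E[U_4^2]$ and $\E[Z^2]$ are at most $1+O(\eps)$. Since
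$$
0\ \le\ \E[|U_4+\xi Z|^2]\ =\ \E[U_4^2]+\E[Z^2]+2\,\Re\,\E[\xi ZU_4],
$$
it follows that
$$
\E[U_4^2]=1+O(\eps),\qquad \E[|U_4+\xi Z|^2]\ll\eps .
\leqno(3.6)
$$
Now $|U_4+\xi Z|=|\bar\xi U_4+Z|\ge|\Im(\xi)U_4|$, and $\Re(\kappa)=1-2\Im(\xi)^2$. Therefore
$$
\Re\,\E[\kappa U_4^2]=1+O(\eps).
$$
By (3.2), $L(s,A^4(\pi)\times A^4(\pi)\otimes\kappa)$ must have a pole $1-i\tau$, and
$$
w(1-i\tau)=(1+\tau^2/\delta^2)^{-1}\ge1-O(\eps).
$$
Thus $\tau^2\ll\eps\delta^2$. By (1.1)(b) and Lemma 2.5, $\kappa=|\cdot|^{i\tau}$.

The twist moves the zero to $\rho=\beta+i\tau/2$, which satisfies (a). Repeating the proof of (3.6) with $\rho$ in place of $\beta$ gives (b) and (c). \qed

\vskip 0.2in

\section{\bf Proof of Theorem A}

\bigskip

The relation $U_2U_4=U_6+U_4+U_2$ gives
$$
\begin{aligned}
L(s,A^2(\pi)\times A^4(\pi)\otimes\chi)\ =\ &L(s,\pi;\sym^6\otimes\omega^{-3}\chi)\\
&\cdot L(s,A^4(\pi)\otimes\chi)\,L(s,A^2(\pi)\otimes\chi).
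\end{aligned}
\leqno(4.1)
$$
The left side is entire. The last two factors are entire, and they have the full standard zero-free region by Theorem 2.4. As $\chi$ is arbitrary, it suffices to show that the left side has no real zero $\beta>1-\eps^2/\fL$ when $\eps$ is small.

Suppose it has one. Apply Proposition 3.5 with $\Sigma=A^2(\pi)\otimes\chi$, $Z=U_2$ and $\xi=\chi$. We may then assume that $\chi^2=1$ and that the left side of (4.1) vanishes at a point $\rho$ as in (a). Moreover
$$
\E[U_4^2]=1+O(\eps),\qquad \E[R^2]\ll\eps,\qquad\text{where}\quad R=U_4+\chi U_2 .
\leqno(4.2)
$$

\medskip

\noindent{\bf Lemma 4.3} \, {\it $L(\rho,A^4(\pi)\times A^4(\pi)\otimes\chi)=0$.}

\medskip

{\it Proof}. \, For SL$(2)$ one has $\Lambda^2(\sym^4)=\sym^6\oplus\sym^2$. Hence, with $T\supset S$ as in Theorem 2.3,
\begin{multline*}
L^T(s,A^4(\pi)\times A^4(\pi)\otimes\chi)\,L^T(s,A^4(\pi)\otimes\chi)\\
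=L^T(s,A^4(\pi);\sym^2\otimes\chi)\,L^T(s,A^2(\pi)\times A^4(\pi)\otimes\chi).
\end{multline*}
We have $35/37<\Re(\rho)<1$. By Theorem 2.3 the right side vanishes at $\rho$. By Theorem 2.4 (b) the second factor on the left does not. \qed

\medskip

{\it Proof of Theorem A} (contd.) \, Suppose first that $\chi=1$. By (3.2) and Lemma 4.3,
$$
\E[U_4^2]\le w(1)-w(\rho)+O(\eps)\ll\eps ,
$$
which contradicts (4.2).

Suppose next that $\chi\ne1$. Then $L(s,A^4(\pi)\times A^4(\pi)\otimes\chi)$ is entire by Lemma 2.5, and (3.2) gives
$$
\E[\chi U_4^2]\le-1+O(\eps).
$$
On the other hand $\chi U_4^2=\chi U_4R-U_2U_4$. We have $\E[\chi U_4R]\ll\eps^{1/2}$ by (4.2) and the Cauchy--Schwarz inequality, and $\E[U_2U_4]\le O(\eps)$ by (3.3). So $\E[\chi U_4^2]\ge-O(\eps^{1/2})$. For small $\eps$ this is again a contradiction. \qed

\vskip 0.2in

\section{\bf Proof of Theorem B}

\bigskip

We begin by showing that neither $y$ nor $V_2$ can concentrate at $\pm1$.

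\medskip

\noindent{\bf Lemma 5.1} \, {\it Let $\eps$ be sufficiently small. Then $\E[|y^2-1|]\gg1$ for every cuspidal $\pi'$. If $\pi'$ is non-polyhedral, then also $\E[|V_2^2-1|]\gg1$.}

\medskip

{\it Proof}. \, Suppose that $\pi'\simeq\pi'\otimes\eta$, with $\eta$ a non-trivial quadratic character. Then $y=0$ wherever $\eta=-1$, and so by (3.3),
$$
\E[|y^2-1|]\ \ge\ \tfrac12\E[1-\eta]\ \ge\ \tfrac12-O(\eps).
$$

Suppose that $\pi'$ is not dihedral. By Lemma 3.1 and the remarks following Theorem 2.4, $\E[V_2]$ and $\E[V_4]$ are $O(\eps)$. As $V_2^2=1+V_2+V_4$, H\"older's inequality and (3.4) give
$$
1+O(\eps)=\E[V_2^2]\le\E[|V_2|]^{2/3}\,\E[V_2^4]^{1/3}\ll\E[|y^2-1|]^{2/3}.
$$

Finally let $\pi'$ be non-polyhedral. Theorem A and Lemma 3.1 give $\E[V_2V_4]=O(\eps)$. Since $V_2(V_2^2-1)=V_2^2+V_2V_4$, we obtain
$$
1+O(\eps)=\E[V_2(V_2^2-1)]\le\E[|V_2^2-1|]^{1/2}\,\E[V_2^2|V_2^2-1|]^{1/2}.
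$$
The last factor is bounded, by (3.4). \qed

\medskip

We turn to the theorem. If $\pi'\simeq\pi\otimes\mu$, which can happen only in (i), then
$$
L(s,\sym^5(\pi)\times\pi')=L(s,\pi;\sym^6\otimes\mu)\,L(s,\sym^4(\pi)\otimes\omega\mu),
$$
and Theorems A and 2.4 give the result. So assume that $\pi'$ is not a twist of $\pi$. Put
$$
\sigma=\pi',\quad z=y\quad\text{in case (i)},\qquad\qquad
\sigma=A^2(\pi')\otimes\chi,\quad z=V_2\quad\text{in case (ii)}.
$$
By Theorem 2.2, $\Sigma=\pi\boxtimes\sigma$ is cuspidal, of rank $4$ or $6$. We have
$$
L(s,A^4(\pi)\times\Sigma)=L(s,\sym^5(\pi)\times\sigma\otimes\omega^{-2})\,L(s,\sym^3(\pi)\times\sigma\otimes\omega^{-1}).
\leqno(5.2)
$$
This continues the first factor on the right meromorphically. The second factor is entire, so every zero of the first is a zero of the left side. The hypotheses are unchanged when $\sigma$ is twisted by a character. It therefore suffices to show that $L(s,A^4(\pi)\times\Sigma)$ has no real zero $\beta>1-\eps^2/\fL$.

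Suppose it has one. Proposition 3.5 applies with $Z=xz$, and with $\xi=uu'$ in case (i) and $\xi=u\chi$ in case (ii). After twisting $\sigma$ we have $\xi=\pm1$. Changing the signs of $u$ and $x$ where necessary, we may take $\xi=1$. Then $a_\pi a_\sigma=xz$, and
$$
\E[xzU_4]\le-1+O(\eps),\qquad\E[R^2]\ll\eps,\qquad\text{where}\quad R=U_4+xz.
\leqno(5.3)
$$

The same zero forces a second relation.

\medskip

\noindent{\bf Lemma 5.4} \, {\it Put $B=U_3+zU_2$. Then $\E[B^2]\ll\eps$.}

\medskip

{\it Proof}. \, Since $U_2U_3=U_5+U_3+U_1=xU_4+x$, we have
$$
B^2=U_3^2+z^2U_2^2+2xzU_4+2xz .
\leqno(5.5)
$$
Now $\sym^3(\pi)$ is cuspidal and $L(s,\pi\times\sigma)$ is entire. So (3.3) gives
$$
\E[U_3^2]\le1+O(\eps),\qquad \E[xz]\le O(\eps).
$$
Next, $U_2^2=1+U_2+U_4$, while $z^2$ equals $1+V_2$ in case (i) and $1+V_2+V_4$ in case (ii). Thus $z^2U_2^2-1$ is a sum of products $U_iV_j$ with $i,j$ even and not both zero. Such a product is the coefficient of $L(s,A^i(\pi)\times A^j(\pi'))$, where $A^0=1$.

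Each of these $L$-functions is entire. For $i\ne j$ this follows from Theorem 2.1. For $i=j$, a pole would force $A^i(\pi)\simeq A^i(\pi')$, since the central characters are trivial. This is excluded by Theorem 2.2 when $i=2$, and by hypothesis when $i=4$. Hence $\E[z^2U_2^2]\le1+O(\eps)$.

Inserting these bounds and (5.3) in (5.5) gives $\E[B^2]\le1+1-2+O(\eps)$. \qed

\medskip

{\it Proof of Theorem B} (contd.) \, There is a polynomial identity
$$
1-z^2\ =\ (U_3+z)B-(U_2+xz)R.
\leqno(5.6)
$$
Indeed, the coefficients of $1$, $z$, $z^2$ on the right are
$$
U_3^2-U_2U_4=1,\qquad U_2U_3+U_3-xU_2-xU_4=0,\qquad U_2-x^2=-1 .
$$
The multipliers $U_3+z$ and $U_2+xz$ have degree at most $3$ in $(x,y)$, so their mean squares are bounded by (3.4). The Cauchy--Schwarz inequality, (5.3) and Lemma 5.4 now yield
$$
\E[|1-z^2|]\ \ll\ \eps^{1/2}.
$$
For small $\eps$ this contradicts Lemma 5.1, in both cases. \qed

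\medskip

\noindent{\bf Remark 5.7} \, For $L(s,\pi;\sym^5)$ itself one would take $\sigma$ to be a character and $z=1$, and (5.6) then gives nothing. In fact $R$ and $B$ then have the common zeros $x=2\cos(2\pi j/7)$, $j=1,2,3$. We do not know how to show that the Hecke eigenvalues cannot concentrate at these three points.

\vskip 0.2in

\section{\bf Proof of Corollary C}

\bigskip

We use the following result ([HL94], Proposition 1.1).

\medskip

\noindent{\bf Lemma 6.1} \, {\it Let $D(s)$ be a Dirichlet series with non-negative coefficients and first coefficient $1$, convergent in $\Re(s)>1$. Suppose that it continues to $\Re(s)>0$, with finite order, and that its only pole there is a simple one at $s=1$. Suppose also that, for some $M\ge3$ and $b>0$, one has $|D(\frac12+it)|\le M(|t|+1)^b$ for all real $t$, and that $D(s)$ has no zero in $(1-1/\log M,1)$. Then its residue is $\gg_b1/\log M$, effectively.}

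\medskip

Take $D(s)=L(s,\sym^3(\pi)\times\sym^3(\pi)^\vee)$, with all its finite Euler factors. Its coefficients are non-negative ([HRa95], Lemma a). Its pole is simple because $\sym^3(\pi)$ is cuspidal. It is bounded on $\Re(s)=3$ in terms of $F$ alone. The functional equation and the Phragm\'en--Lindel\"of principle therefore give the growth condition with $M=C(\pi)^a$, for suitable $a,b$ depending only on $F$.

Since $U_3^2=1+U_2U_4$, we have, up to finitely many factors,
$$
D(s)=\zeta_F(s)\,L(s,A^2(\pi)\times A^4(\pi)).
$$
By Theorem A and (1.1)(c), the condition on the zeros holds once $a$ is large enough. This proves the first assertion.

A Maass cusp form for SL$(2,\Z)$ is non-polyhedral ([RaW2003], section 6), and it has $\log C(\pi)\asymp\log(\lambda+3)$. The second assertion follows. \qed

\vskip 0.2in

\section{\bf Proof of Theorem D}

\bigskip

We absorb the character into $\pi'$, so that $\pi'$ now denotes an arbitrary twist of the given Hilbert newform. By Theorem 2.2, $\Sigma=A^2(\pi)\boxtimes\pi'$ is a cusp form on GL$(6)$. We have
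$$
L(s,A^4(\pi)\times\Sigma)=L(s,\sym^6(\pi)\times\pi'\otimes\omega^{-3})\,L(s,A^4(\pi)\times\pi')\,L(s,A^2(\pi)\times\pi'),
$$
and the last two factors are entire. As before, it suffices to show that the left side has no real zero $\beta>1-\eps^2/\fL$.

Suppose it has one. Write $t=U_2$, and apply Proposition 3.5 with $Z=ty$ and $\xi=u'$. After a twist, $\pi'$ has trivial central character. It is then the twist of the given newform by a character of finite order. We may take $u'=1$, so that $V_j$ is the coefficient of $\sym^j(\pi')$, and
$$
\E[R^2]\ll\eps,\qquad\text{where}\quad R=U_4+ty=t^2-t-1+ty .
\leqno(7.1)
$$

\medskip

\noindent{\bf Lemma 7.2} \, {\it Put $G=(1+y)U_3$. Then $\E[G^2]\ll\eps^{1/2}$.}

\medskip

{\it Proof}. \, Since $U_3=x(t-1)$ and $x^2=t+1$, we have
$$
U_3^2=t^3-t^2-t+1=(1-y)(1-ty)+(t-y)R .
$$
Also
$$
(1+y)^2(1-y)=-(V_1+V_2+V_3),\qquad y(V_1+V_2+V_3)=1+V_1+2V_2+V_3+V_4 .
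$$
Hence
$$
G^2=-(V_1+V_2+V_3)+t\,(1+V_1+2V_2+V_3+V_4)+(1+y)^2(t-y)R .
$$
By Theorem 2.4 (a), (c) and Lemma 3.1, the first term has mean $O(\eps)$. The functions $L(s,A^2(\pi)\times\sym^j(\pi'))$ with $0\le j\le4$ are entire, by Theorems 2.1 and 2.2. So the second term has mean at most $O(\eps)$, by (3.3). In the third term the multiplier of $R$ has degree $4$, and so the mean is $O(\eps^{1/2})$ by (3.4) and (7.1). \qed

\medskip

{\it Proof of Theorem D} (contd.) \, We have $y-1=tR-(t+y-1)(t^2-1)$ and $t^2-1=xU_3$. Multiplying by $1+y$ gives
$$
y^2-1\ =\ t(1+y)R-x(t+y-1)G .
$$
Both multipliers have degree $3$. By (3.4), (7.1) and Lemma 7.2, it follows that $\E[|y^2-1|]\ll\eps^{1/4}$. For small $\eps$ this contradicts Lemma 5.1. \qed

\vskip 0.2in

\section*{\bf Bibliography}

\begin{description}

\item[{[AC89]}] J.~Arthur and L.~Clozel, {\it Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Studies {\bf 120}, Princeton (1989).

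\item[{[Ba97]}] W.~Banks, \emph{Twisted symmetric-square $L$-functions and the nonexistence of Siegel zeros on {\rm GL}$(3)$}, Duke Math. J. {\bf 87} (1997), 343--353.

\item[{[BuG92]}] D.~Bump and D.~Ginzburg, \emph{Symmetric square $L$-functions on {\rm GL}$(r)$}, Ann. of Math. {\bf 136} (1992), 137--205.

\item[{[GJ78]}] S.~Gelbart and H.~Jacquet, \emph{A relation between automorphic representations of {\rm GL}$(2)$ and {\rm GL}$(3)$}, Ann. Sci. \'Ecole Norm. Sup. {\bf 11} (1978), 471--542.

\item[{[GHL94]}] D.~Goldfeld, J.~Hoffstein and D.~Lieman, \emph{An effective zero-free region}, appendix to [HL94].

\item[{[GS2007]}] A.~Granville and K.~Soundararajan, \emph{Large character sums: pretentious characters and the P\'olya--Vinogradov theorem}, J. Amer. Math. Soc. {\bf 20} (2007), 357--384.

\item[{[HaT2025]}] G.~Harcos and J.~Thorner, \emph{A new zero-free region for Rankin--Selberg $L$-functions}, J. Reine Angew. Math. (2025).

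\item[{[HB83]}] D.~R.~Heath-Brown, \emph{Prime twins and Siegel zeros}, Proc. London Math. Soc. {\bf 47} (1983), 193--224.

\item[{[HL94]}] J.~Hoffstein and P.~Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, Ann. of Math. {\bf 140} (1994), 161--181.

\item[{[HRa95]}] J.~Hoffstein and D.~Ramakrishnan, \emph{Siegel zeros and cusp forms}, Internat. Math. Res. Notices (1995), no.~6, 279--308.

\item[{[IwK2004]}] H.~Iwaniec and E.~Kowalski, {\it Analytic number theory}, AMS Colloquium Publications {\bf 53} (2004).

\item[{[JPSS83]}] H.~Jacquet, I.~Piatetski-Shapiro and J.~Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. {\bf 105} (1983), 367--464.

\item[{[JS81]}] H.~Jacquet and J.~Shalika, \emph{On Euler products and the classification of automorphic representations} I, II, Amer. J. Math. {\bf 103} (1981), 499--558, 777--815.

\item[{[K2003]}] H.~Kim, \emph{Functoriality for the exterior square of {\rm GL}$_4$ and the symmetric fourth of {\rm GL}$_2$}, J. Amer. Math. Soc. {\bf 16} (2003), 139--183.

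\item[{[KSh2002a]}] H.~Kim and F.~Shahidi, \emph{Functorial products for {\rm GL}$_2\times${\rm GL}$_3$ and the symmetric cube for {\rm GL}$_2$}, Ann. of Math. {\bf 155} (2002), 837--893.

\item[{[KSh2002b]}] H.~Kim and F.~Shahidi, \emph{Cuspidality of symmetric powers with applications}, Duke Math. J. {\bf 112} (2002), 177--197.

\item[{[Lu2023]}] W.~Luo, \emph{Non-existence of Siegel zeros for cuspidal functorial products on {\rm GL}$(2)\times${\rm GL}$(3)$}, Proc. Amer. Math. Soc. {\bf 151} (2023).

\item[{[LRS99]}] W.~Luo, Z.~Rudnick and P.~Sarnak, \emph{On the generalized Ramanujan conjecture for {\rm GL}$(n)$}, Proc. Sympos. Pure Math. {\bf 66}, part 2 (1999), 301--310.

\item[{[MW89]}] C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Le spectre r\'esiduel de {\rm GL}$(n)$}, Ann. Sci. \'Ecole Norm. Sup. {\bf 22} (1989), 605--674.

\item[{[MS2004]}] W.~M\"uller and B.~Speh, \emph{Absolute convergence of the spectral side of the Arthur trace formula for {\rm GL}$_n$}, Geom. Funct. Anal. {\bf 14} (2004), 58--93.

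\item[{[Op2026]}] OpenAI, \emph{Uniform exclusion of Landau--Siegel zeros}, preprint (2026).

\item[{[Ra2000]}] D.~Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity one for {\rm SL}$(2)$}, Ann. of Math. {\bf 152} (2000), 45--111.

\item[{[RaW2003]}] D.~Ramakrishnan and S.~Wang, \emph{On the exceptional zeros of Rankin--Selberg $L$-functions}, Compositio Math. {\bf 135} (2003), 211--244.

\item[{[RaW2004]}] D.~Ramakrishnan and S.~Wang, \emph{A cuspidality criterion for the functorial product on {\rm GL}$(2)\times${\rm GL}$(3)$ with a cohomological application}, Internat. Math. Res. Notices (2004), no.~27, 1355--1394.

\item[{[Sh81]}] F.~Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. {\bf 103} (1981), 297--355.

\item[{[Ta2015]}] S.~Takeda, \emph{On a certain metaplectic Eisenstein series and the twisted symmetric square $L$-function}, Math. Z. {\bf 281} (2015); arXiv:1506.04791.

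\item[{[Th2024]}] J.~Thorner, \emph{Exceptional zeros of Rankin--Selberg $L$-functions and joint Sato--Tate distributions}, preprint (2024).

\item[{[Th2026]}] J.~Thorner, \emph{Power sums and Siegel-type zero-free regions for $L$-functions}, arXiv:2608.12257.

\item[{[ThZ2026]}] J.~Thorner and S.~Zhao, \emph{Landau--Siegel zeros of Rankin--Selberg $L$-functions}, arXiv:2601.04189.

\item[{[Wa2025]}] N.~Wattanawanichkul, \emph{A metric approach to zero-free regions for $L$-functions}, preprint (2025).

\end{description}

\end{document}
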